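\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{introdec}{Theorem \ref{main}}
\newtheorem*{intross}{Theorem \ref{semisimple}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\newcommand{\bbf}{\mathbb F}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\R}{\mathscr R}
\newcommand{\sym}{\mathfrak S}
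\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbf r}

\title{Decomposable and semisimple Specht modules in type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the reducible semisimple Specht modules for the Iwahori--Hecke algebra of type $B$ in quantum characteristic $e\geq3$, for all bipartitions and in every characteristic.
In characteristic zero, we also classify the decomposable Specht modules for which one component is $e$-quotient separated and the other is arbitrary.
This settles the decomposability problem in all Rouquier blocks in characteristic zero.
\end{abstract}

\section{Introduction}

The Specht modules of a semisimple Hecke algebra are its irreducible modules.
At a root of unity they are usually reducible, and two of the first questions about their structure are when they split as direct sums, and when they split completely.

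Let $e$ be the quantum characteristic.
If $e\neq2$, then Specht modules are indecomposable in type $A$, and also in type $B$ provided that the parameters $\kappa_1,\kappa_2$ differ \cite{dj,fs}.
In type $A$ with $e=2$, the decomposable Specht modules labelled by hooks were found by Murphy \cite{murphy} and Speyer \cite{speyer}, and further families by Dodge--Fayers \cite{df} and Donkin--Geranios \cite{dg}.
All of these are labelled by the \emph{$2$-quotient separated} partitions of James and Mathas \cite{jm}.
Bessenrodt, Bowman and Sutton \cite{bbs} showed that in characteristic zero every such partition labels a semisimple Specht module.

The study of type $B$ with $\kappa_1=\kappa_2$ was begun by Speyer and Sutton \cite{ss}.
They constructed families of decomposable Specht modules labelled by bihooks, conjectured that there are no others (away from characteristic and quantum characteristic $2$), and proved this for $n\leq 2e$.
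Muth, Speyer and Sutton \cite{mss} then determined when the modules in the main family are semisimple.
Both papers compute with the presentations of the Specht modules, which become very complicated beyond bihooks.

Here we consider arbitrary bipartitions, for $3\leq e<\infty$ and $\kappa_1=\kappa_2$, over a field of characteristic $p\geq0$.
We write $\rho+(m)$ and $\rho\sqcup(1^m)$ for the partitions obtained by adding $m$ nodes to the first row and to the first column of $\rho$, respectively.
The question of complete splitting has the following answer.

\begin{intross}
The Specht module $S^{(\la,\mu)}$ is semisimple and reducible if and only if $(\la,\mu)$ is $(\rho+(ke),\rho+(je))$ or $(\rho\sqcup(1^{ke}),\rho\sqcup(1^{je}))$ for some $e$-core $\rho$ and some $j,k\geq1$, and $a=\max\{j,k\}$ and $b=\min\{j,k\}$ satisfy
\begin{equation}\label{star}
\begin{cases}
p\text{ divides none of }a+b,\,a+b-1,\,\dots,\,a-b+2&\text{if }p\neq2,\\
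b=1\text{ and $a$ is even, or }b=2\text{ and }a\equiv1\pmod 4&\text{if }p=2.
\end{cases}\tag{$*$}
\end{equation}
\end{intross}

For decomposability we need a hypothesis on one of the two components.
The $e$-quotient separated partitions are defined in Section~\ref{sec:abacus}.

\begin{introdec}
Suppose that $p=0$ and that at least one of $\la,\mu$ is $e$-quotient separated.
Then $S^{(\la,\mu)}$ is decomposable if and only if one of the following holds.
\begin{enumerate}
\item $(\la,\mu)$ is $(\rho+(ke),\rho+(je))$ or $(\rho\sqcup(1^{ke}),\rho\sqcup(1^{je}))$ for some $e$-core $\rho$ and some $j,k\geq1$.
\item $\la=\mu$, and this partition has $e$-weight $1$.
\end{enumerate}
\end{introdec}

The hypothesis holds for every bipartition in a Rouquier block, in the sense of Lyle \cite{lylerock}.
It holds whenever one component labels an irreducible Specht module in type $A$.
It also holds whenever one component has $e$-weight at most $1$, and hence for every bipartition of $n<4e$.
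In arbitrary characteristic, we show that $S^{(\la,\mu)}$ is indecomposable if one component is an $e$-core, or if one component labels an irreducible module and the two $e$-cores differ (Corollaries~\ref{corecor} and~\ref{diffcor}).
We do not settle decomposability when neither component is separated, nor in general when $p>0$.
The classification of \emph{irreducible} Specht modules in type $B$, begun in \cite{fayersB}, is a separate problem which we neither use nor address.

The paper is arranged as follows.
Section~\ref{sec:background} contains background material; our point of view is that $S^{(\la,\mu)}$ is the convolution product $S^\la\circ S^\mu$.
In Section~\ref{sec:core}, we show that convolution with the Specht module of a core preserves indecomposability of level one modules.
In Section~\ref{sec:sep}, we prove Theorem~\ref{main} by removing rim $e$-hooks until the separated component becomes a core.
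The functor which does this satisfies a Leibniz rule, and its powers carry actions of symmetric groups which allow us to keep track of every summand.
Section~\ref{sec:ss} deals with arbitrary characteristic and with semisimplicity.
Two technical propositions are proved in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

Throughout, $3\leq e<\infty$, and $\bbf$ is a field of characteristic $p\geq0$ with $p=e$ or $p\nmid e$, as is the case for a Hecke algebra of quantum characteristic $e$.
We take $\bbf$ to be algebraically closed.
This loses nothing in our two main theorems, since every field is a splitting field and the decompositions that we obtain exist over every field.

\subsection{Khovanov--Lauda--Rouquier algebras}

Let $\alpha_i$ and $\Lambda_i$, for $i\in\bbz/e\bbz$, be the simple roots and fundamental weights of type $A^{(1)}_{e-1}$, and let $\delta=\sum_i\alpha_i$.
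For $\alpha$ in the positive cone of the root lattice, $\R_\alpha$ is the KLR algebra \cite{kl,rouquier}, with generators $e(\mathbf i),y_a,\psi_a$ and the conventions of \cite{kmr,ss}.
Its cyclotomic quotients $\R^{\Lambda_0}_\alpha$ and $\R_\alpha^{2\Lambda_0}$ are the blocks of the Hecke algebras of type $A$, and of type $B$ with $\kappa_1=\kappa_2=0$ (degenerate if $e=p$) \cite{bk}.
We call modules for these quotients \emph{level one} and \emph{level two} modules.

All modules are finite-dimensional, with each $y_a$ acting nilpotently.
We ignore gradings unless we say otherwise.
An $\R_\alpha$-module $M$ has \emph{content} $\cont M=\alpha$, and $\mathbf i$ is a \emph{word} of $M$ if $e(\mathbf i)M\neq0$.
We say that $M$ is \emph{generated by} a module $N$ if it is a quotient of a direct sum of copies of $N$.

\subsection{Convolution products}

Let $M$ and $N$ have contents $\alpha$ and $\alpha'$.
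Their convolution product $M\circ N$ is the $\R_{\alpha+\alpha'}$-module induced from $M\boxtimes N$.
We use $\circ$ only for convolution, and write composition of maps as juxtaposition.
Convolution and restriction are exact, and by \cite{kl} and \cite[Theorem 2.2]{lv},
\begin{equation}\label{frob}
\begin{split}
\Hom(M\circ N,K)&\cong\Hom(M\boxtimes N,\Res_{\alpha,\alpha'}K),\\
\Hom(K,M\circ N)&\cong\Hom(\Res_{\alpha',\alpha}K,N\boxtimes M).
\end{split}
\end{equation}
We abbreviate $\Res_{\alpha-\gamma,\gamma}M$ to $\Res_\gamma M$, and call $\gamma$ a \emph{suffix} of $M$ if this is non-zero.

The module $\Res_\gamma(M\circ N)$ has a natural \emph{Mackey filtration} \cite[Proposition 2.18]{kl}, with a layer for each decomposition $\gamma=\gamma_1+\gamma_2$.
This layer is obtained from $\Res_{\gamma_1}M\boxtimes\Res_{\gamma_2}N$ by convolving the two left factors and the two right factors.
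The layer with $\gamma_1=0$ is a submodule.
The layer with $\gamma_2=0$ is a quotient, which we call the \emph{top layer}.

\begin{lem}\label{ufd}
If $Y,X,Y',X'$ are non-zero level one modules and $Y\circ X\cong Y'\circ X'$, then $\{\cont Y,\cont X\}=\{\cont Y',\cont X'\}$ as multisets.
\end{lem}

\begin{proof}
The character $\sum_{\mathbf i}(\dim e(\mathbf i)M)\,\mathbf i$ takes convolution to the shuffle product, and the shuffle algebra over $\mathbb Q$ is a polynomial ring \cite{radford}.
So it suffices to show that the character of a non-zero level one module of non-zero content is irreducible.
Let $\partial_i$ delete an initial letter $i$ and kill all other words.
This is a locally nilpotent derivation, so $D(f)=\sum_i\max\{m\mid\partial_i^mf\neq0\}$ satisfies $D(fg)=D(f)+D(g)$.
Moreover, $D$ vanishes only on constants.
Every word of a level one module begins with $0$ and none begins with $0,0$, so $D$ takes the value $1$ on its character.
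\end{proof}

\subsection{Specht modules}

We use the row Specht modules of \cite{kmr}.
The column Specht modules of \cite{ss,mss} are their duals \cite[Theorem 7.25]{kmr}, so the choice does not affect our results.
We need the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $S^{(\la,\mu)}\cong S^\la\circ S^\mu$.
This module is decomposable, semisimple or irreducible if and only if $S^{(\mu',\la')}$ is, where $'$ denotes conjugation \cite[Theorems 7.25, 8.2 and 8.5]{kmr}.
\item\label{S2} For partitions $\la\neq\mu$, we have $\End(S^\la)=\bbf$, and at least one of $\Hom(S^\la,S^\mu)$ and $\Hom(S^\mu,S^\la)$ is zero \cite{dj,fs}.
\item\label{S3} For a partition or bipartition $\la$, the module $\Res_\gamma S^\la$ has a graded filtration with one layer $S^\nu\boxtimes S^{\la/\nu}$ for each $\nu\subseteq\la$ such that $\la/\nu$ has content $\gamma$.
The skew Specht module $S^{\la/\nu}$ has the same form of presentation as a Specht module, and a basis indexed by standard tableaux \cite[\S\S4--5]{muth}.
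\item\label{S4} The $i$-induction functor $f_i$ is exact, and the class of $f_iS^\la$ is the sum of the classes of the Specht modules obtained by adding an $i$-node to $\la$ \cite{ariki,bk2}.
\end{enumerate}

All of our decomposable modules will be obtained from the following ones.

\begin{thm}\label{known}
Let $j,k\geq1$.
\begin{enumerate}
\item \cite[Theorem 4.1]{ss} If $p=0$, then $S^{((ke),(je))}$ is decomposable.
\item \cite[Theorem 3.6]{ss} If $p\neq2$ and $\nu$ is a hook partition of $e$, then $S^{(\nu,\nu)}$ is decomposable.
\item \cite[Theorem 1.2 and \S2]{mss} The module $S^{((ke),(je))}$ is dual to $S^{((je),(ke))}$.
It is semisimple if and only if \eqref{star} holds, and it then has $\min\{j,k\}+1$ irreducible summands.
\end{enumerate}
\end{thm}

\subsection{The abacus}\label{sec:abacus}

The \emph{beads} of a partition $\la$ are the integers $\la_a-a$ for $a\geq1$, and all other integers are \emph{gaps}.
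\emph{Runner} $r$ is the class $r+e\bbz$.
Moving a bead from $x$ to a gap $y>x$ adds a rim hook of content $\alpha_{x+1}+\dots+\alpha_y$.
Sliding all beads back along their runners gives the ($e$-)\emph{core} of $\la$, and the number of steps taken is its ($e$-)\emph{weight}.
Two partitions have the same core if and only if their contents differ by a multiple of $\delta$.

For a core $\rho$, let $t_r$ be its last bead on runner $r$, and write $r\prec s$ if $t_r<t_s$.
The \emph{first} and \emph{last} runners are meant with respect to this order.
The partitions of weight $1$ with core $\rho$ are the $\rho(r)$, obtained by moving $t_r$ to $t_r+e$.
The abacus of $\rho+(ke)$ differs from that of $\rho$ only on the last runner, and that of $\rho\sqcup(1^{ke})$ only on the first.

\begin{defn}
A partition is \emph{$e$-quotient separated}, or just \emph{separated}, if the runners can be ordered so that, whenever $r$ comes before $s$, every bead on $r$ precedes every gap on $s$.
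\end{defn}

It is immediate that $\rho$, $\rho(r)$, $\rho+(ke)$ and all Rouquier partitions are separated, as is the conjugate of a separated partition.

\begin{lem}\label{order}
If $\la$ is separated with core $\rho$, then $\prec$ is an ordering as in the definition.
\end{lem}

\begin{proof}
Let $b_r\geq t_r$ and $g_r\leq t_r+e$ be the last bead and first gap of $\la$ on runner $r$.
Suppose that $r\prec s$, but $s$ comes before $r$ in the given ordering.
Then $t_r<t_s\leq b_s<g_r\leq t_r+e<t_s+e$, so $b_s=t_s$ and $g_r=t_r+e$.
Hence both runners are as in $\rho$, and $b_r=t_r<t_s+e=g_s$.
\end{proof}

The next statement is part of the classification of irreducible Specht modules in type $A$.

\begin{thm}[{\cite{lyle}, \cite[Proposition 2.1]{fayers}}]\label{JM}
If $\la$ is a partition and $S^\la$ is irreducible, then $\la$ is separated, and its abacus differs from that of its core at most on the first and last runners.
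\end{thm}

\subsection{$R$-matrices}

Let $N_z=\bbf[z]\otimes N$, with each $y_a$ acting as $y_a+z$.
Kang, Kashiwara and Kim \cite{kkk} use intertwiners to define a homomorphism $M\circ N_z\to N_z\circ M$; see also \cite[\S1.2]{kkko}.
The induced map from $M\boxtimes N_z$ to the top layer $M\boxtimes N_z$ of the restriction of $N_z\circ M$ is multiplication by $\prod(y_b-y_a)$, taken over the strands $a$ of $M$ and $b$ of $N_z$ with equal residues.
We invert $z$ and divide by this central element, obtaining
\[
R_{M,N}\colon (M\circ N_z)[z^{-1}]\longrightarrow(N_z\circ M)[z^{-1}].
\]
This has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The induced map from $M\boxtimes N_z$ to the top layer is the identity.
If $M$ and $N$ are graded and $\deg z=2$, then $R_{M,N}$ has degree $-(\cont M,\cont N)$.
\item\label{R2} It is natural in $M$ and $N$, and $R_{M\circ M',N}=(R_{M,N}\circ M')(M\circ R_{M',N})$.
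\item\label{R3} If $M$ and $N$ have content $\delta$ and are killed by all $y_a$, then $R_{N,M}(-z)R_{M,N}(z)=1$.
\end{enumerate}
For \ref{R3}, the quadratic relation for intertwiners \cite[\S1.2.1]{kkko} shows that the composite of the two original maps is $(-z^2)^e$, and we have divided them by $z^e$ and $(-z)^e$.

We call $R_{M,N}$ \emph{regular} if it has no pole at $z=0$, and we then write $\rr_{M,N}\colon M\circ N\to N\circ M$ for its value there.
By \ref{R2}, regularity passes to direct sums and subquotients in either argument, and to convolution products in the first.

\begin{lem}[{\cite[Lemma 3.1]{kkko}}]\label{kkkolem}
Let $A\subseteq M_1\circ M_2$ and $B\subseteq M_2\circ M_3$ be submodules with $A\circ M_3\subseteq M_1\circ B$.
Then there is a submodule $K\subseteq M_2$ with $A\subseteq M_1\circ K$ and $K\circ M_3\subseteq B$.
\end{lem}

\section{Core components}\label{sec:core}

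We begin with a consequence of the fact that the Hecke algebra of type $A$ is both a subalgebra and a quotient of the affine Hecke algebra.

\begin{lem}\label{retract}
Let $Y$ and $X$ be level one modules of contents $\alpha$ and $\gamma$.
Let $W(Y,X)$ be the largest submodule of $\Res_{\alpha,\gamma}(Y\circ X)$ which is a module for $\R^{\Lambda_0}_\alpha\otimes\R^{\Lambda_0}_\gamma$.
Then the inclusion $Y\boxtimes X\to W(Y,X)$ has a retraction which is natural in $Y$ and $X$.
\end{lem}

\begin{proof}
By \cite{bk,rouquier}, we may regard our modules as modules for affine Hecke algebras (degenerate if $e=p$), compatibly with restriction and hence with induction.
The level one modules are those which factor through the surjection onto the finite Hecke algebra $\mathscr H_n$.
This surjection is the identity on the subalgebra $\mathscr H_n$.

Let $a$ and $c$ be the heights of $\alpha$ and $\gamma$.
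We have $Y\circ X=\bigoplus_wT_w(Y\boxtimes X)$, where $w$ runs over the minimal coset representatives of $\sym_a\times\sym_c$ in $\sym_{a+c}$.
The sum of the terms with $w\neq1$ is stable under $\mathscr H_a\otimes\mathscr H_c$, since it corresponds to a union of double cosets.
Projection along this sum is natural and $\mathscr H_a\otimes\mathscr H_c$-linear.
On both $W(Y,X)$ and $Y\boxtimes X$, the affine parabolic subalgebra acts through $\mathscr H_a\otimes\mathscr H_c$, so the projection restricts to the required homomorphism.
\end{proof}

\begin{cor}\label{components}
If $S^{(\la,\mu)}$ is semisimple, then $S^\la$ and $S^\mu$ are irreducible.
\end{cor}

\begin{proof}
Let $Y\subseteq S^\la$ be a submodule.
A retraction $S^\la\circ S^\mu\to Y\circ S^\mu$ gives a retraction $S^\la\boxtimes S^\mu\to W(Y,S^\mu)\to Y\boxtimes S^\mu$.
So $Y$ is a summand of $S^\la$, and is $0$ or $S^\la$ by \ref{S2}.
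The same argument applies to $S^\mu$.
\end{proof}

The first half of the next proof adapts the argument of \cite[Theorem 3.2]{kkko} to modules which need not be irreducible.

\begin{thm}\label{core}
Let $\rho$ be a core and $C=S^\rho$.
If $Y$ is an indecomposable level one module, then $Y\circ C$ is indecomposable.
\end{thm}

\begin{proof}
Put $\beta=\cont C$.
For any level one module $Y$, let $TY$ be the largest level one submodule of $\Hom_{\R_\beta}(C,\Res_\beta(Y\circ C))$.
There is a natural evaluation map $\ev\colon TY\circ C\to Y\circ C$, and by \eqref{frob}, $g\mapsto\ev(g\circ C)$ is a bijection
\begin{equation}\label{adj}
\Hom(Y',TY)\longrightarrow\Hom(Y'\circ C,Y\circ C)
\end{equation}
for every level one module $Y'$.
By Lemma~\ref{retract}, there is a natural decomposition $TY=Y\oplus\Xi Y$, and $\ev$ is the identity on $Y\circ C$.

Let $\ord Y$ be the lowest power of $z$ occurring in $R_{Y,C}$, with $\ord0=\infty$.
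We claim that $\ord\Xi Y>\ord Y$ if $Y\neq0$.
Let $s=\ord TY$, and let $h\colon TY\circ C\to C\circ TY$ be the coefficient of $z^s$ in $R_{TY,C}$.
This is a homomorphism, and it is the direct sum of maps $h_Y$ and $h_{\Xi Y}$.
The module $C\circ C=S^{(\rho,\rho)}$ lies in a block of defect $0$, so it is irreducible, and the lowest coefficient of $R_{C,C}$ is a non-zero scalar.
Applying \ref{R2} to $\ev$ and comparing lowest coefficients therefore gives
\[
(C\circ\ev)(h\circ C)=(h_Y\ev)\circ C.
\]
Put $h'=h-h_Y\ev$.
Since $\ev$ is the identity on $Y\circ C$, we obtain $(C\circ\ev)(h'\circ C)=0$.
By Lemma~\ref{kkkolem}, there is a submodule $K\subseteq TY$ with $\im h'\subseteq C\circ K$ and $\ev(K\circ C)=0$.
Then $K=0$ by \eqref{adj}, so $h'=0$.
Thus $\im h\subseteq C\circ Y$, so $h_{\Xi Y}=0$, which proves the claim.
By \ref{R1}, $\ord$ is at most $0$ on every non-zero module.
Hence $\Xi^mY=0$ for some $m$.

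Now \eqref{adj} gives $\End(Y\circ C)=\End(Y)\oplus J$, where the $\End(Y)$-bimodule $J$ corresponds to $\Hom(Y,\Xi Y)$.
For $g_1,g_2\colon Y\to\Xi Y$, naturality of $\ev$ gives
\[
\ev(g_2\circ C)\ev(g_1\circ C)=\ev\ev\big((\Xi(g_2)g_1)\circ C\big).
\]
In the same way, any product of $m$ elements of $J$ factors through $\Xi^mY\circ C=0$.
So $J$ generates a nilpotent ideal, and $\End(Y\circ C)$ is local whenever $\End(Y)$ is.
\end{proof}

Together with \ref{S1} and \ref{S2}, this yields the following.

\begin{cor}\label{corecor}
If $\la$ or $\mu$ is a core, then $S^{(\la,\mu)}$ is indecomposable.
\end{cor}

\section{Separated components}\label{sec:sep}

The aim of this section is the following classification.

\begin{thm}\label{main}
Suppose that $p=0$ and that at least one of $\la,\mu$ is separated.
Then $S^{(\la,\mu)}$ is decomposable if and only if one of the following holds.
\begin{enumerate}
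\item $(\la,\mu)$ is $(\rho+(ke),\rho+(je))$ or $(\rho\sqcup(1^{ke}),\rho\sqcup(1^{je}))$ for some core $\rho$ and some $j,k\geq1$.
\item $\la=\mu$, and this partition has weight $1$.
\end{enumerate}
\end{thm}

\begin{eg}
Let $e=3$ and $p=0$.
Then $S^{((7,2),(10,2))}$ is decomposable by (i), with $\rho=(4,2)$, and $S^{((2,2),(2,2))}$ is decomposable by (ii).
On the other hand, $S^{(\la,(2,2))}$ is indecomposable for every partition $\la\neq(2,2)$.
\end{eg}

\begin{conj}
Theorem~\ref{main} holds for all bipartitions when $p=0$.
\end{conj}

\begin{rem}
For bihooks this is the case $p=0$ of \cite[Conjecture 4.2]{ss}.
Beyond bihooks, our only evidence is the results of this paper.
\end{rem}

We first remove the core from the listed bipartitions, by the method of \cite[Propositions 4.3 and 4.4]{ss}.

\begin{prop}\label{scopes}
Let $\rho$ be a core, and let $p$ be arbitrary.
Then $S^{(\rho+(ke),\rho+(je))}$ has the same submodule lattice as $S^{((ke),(je))}$.
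Likewise, $S^{(\rho(r),\rho(r))}$ has the same submodule lattice as $S^{(\nu,\nu)}$ for some hook partition $\nu$ of $e$.
\end{prop}

\begin{proof}
We use induction on $|\rho|$, the case $\rho=\varnothing$ being trivial.
Suppose that $\rho$ has a removable $i$-node, so that $t_i\geq t_{i-1}+e+1$.
Interchanging the positions $x-1$ and $x$ for all $x\equiv i$ gives a smaller core $\hat\rho$, for which $i\prec i-1$.
This interchange preserves the relative order of the last beads on the runners.
So it takes $\hat\rho+(ke)$ to $\rho+(ke)$, and it takes some $\hat\rho(\hat r)$ to $\rho(r)$.

By Lemma~\ref{order}, a separated partition with core $\hat\rho$ has no removable $i$-nodes.
The given bipartition therefore arises from the corresponding one for $\hat\rho$, which has no removable $i$-nodes, by adding all of its $m$ addable $i$-nodes.
By \cite{cr}, the divided power $e_i^{(m)}$ is an equivalence from the modules killed by $f_i$ in the larger block to the modules killed by $e_i$ in the smaller one.
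It matches the two Specht modules by \ref{S3}.
\end{proof}

For the converse, we fix a core $\rho$ and put $C=S^\rho$ and $\beta=\cont C$.
The algebras $\R^{\Lambda_0}_\beta$ and $\R^{2\Lambda_0}_{2\beta}$ are simple, with irreducible modules $C$ and $C\circ C$.
Choose real numbers $u_r$, linearly independent over $\mathbb Q$, such that $u_r<u_s$ when $r\prec s$.
Define a linear function on the root lattice by $\theta(\alpha_i)=u_i-u_{i-1}$.
Its kernel is $\bbz\delta$.
We call a module \emph{positive} if $\theta(\gamma)\geq0$ for each of its suffixes $\gamma$.

\begin{lem}\label{positive}
\begin{enumerate}
\item If $\la$ has core $\rho$, then $S^\la$ is positive if and only if $\la$ is separated.
Moreover, $\theta(\gamma)>0$ for every non-zero suffix $\gamma$ of $C$.
\item If $M$ and $N$ are non-zero, then $M\circ N$ is positive if and only if $M$ and $N$ are.
In this case, the only non-zero Mackey layers of $\Res_{m\delta}(M\circ N)$ have $\gamma_1,\gamma_2\in\bbz\delta$.
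\end{enumerate}
\end{lem}

\begin{proof}
The suffixes of $S^\la$ are the contents of the diagrams $\la/\nu$.
Each $\nu\subseteq\la$ is obtained by moving some beads of $\la$ to earlier gaps of $\la$, and a move from runner $s$ to runner $r$ contributes $u_s-u_r$ to $\theta$.
Part (i) now follows from Lemma~\ref{order}, noting that in $\rho$ no gap precedes a bead on the same runner.
Part (ii) is immediate from the Mackey filtration.
\end{proof}

Let $\Delta_r=S^{\rho(r)/\rho}$.
This is a positive $\R_\delta$-module.
Its word spaces are one-dimensional, so it is killed by every $y_a$.
Let $Z$ be the image of $\R_\delta$ in $\End_\bbf(\bigoplus_r\Delta_r)$.
As a left $\R_\delta$-module, $Z$ embeds in a direct sum of modules $\Delta_r$, so it is also positive.
Our main tool is the right adjoint of $-\circ Z$, namely
\[
GN=\Hom_{\R_\delta}(Z,\Res_\delta N).
\]
This is the largest submodule of $\Res_\delta N$ on which $\R_\delta$ acts through $Z$.
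We regard $G^\ell N$ as a module of content $\cont N-\ell\delta$, with a commuting action of $Z^{\otimes\ell}$.
It is a level one module if $N$ is.

\begin{defn}
A level one module is \emph{tiled of weight $d$} if it is generated by $C\circ Z^{\circ d}$.
\end{defn}

The next two propositions are proved in Section~\ref{sec:proofs}.
In the first, the set $A$ records which of the $\ell$ applications of $G$ fall on $X$.

\begin{prop}\label{leibniz}
\begin{enumerate}
\item Let $K$ be $C$ or $C\circ C$, and let $N$ be generated by $K\circ Z^{\circ d}$.
Then $GN=\Res_\delta N$.
This module is zero if $d=0$, and is generated by $K\circ Z^{\circ(d-1)}$ otherwise.
\item Let $Y$ be any module, let $X$ be tiled, and put $M=Y\circ X$.
Then $GM\cong(Y\circ GX)\oplus(GY\circ X)$, compatibly with the action of $Z$.
By iteration,
\[
G^\ell M=\bigoplus_{A\subseteq\{1,\dots,\ell\}}M^\ell_A,\qquad M^\ell_A\cong G^{\ell-|A|}Y\circ G^{|A|}X.
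\]
\item There is an action of $\sym_\ell$ on the functor $G^\ell$ which permutes the summands $M_A^\ell$ as it permutes the subsets $A$.
On $M^\ell_{\{1,\dots,\ell\}}=Y\circ G^\ell X$, it is induced by the action on $G^\ell X$.
\end{enumerate}
\end{prop}

If $X$ is tiled of weight $d$, then $G^dX=C\otimes V_X$ for a vector space $V_X$ on which $Z^{\otimes d}$ and $\sym_d$ act.
We call $X$ \emph{admissible} if the endomorphisms of $V_X$ commuting with both actions form a local algebra.

\begin{prop}\label{tiled}
\begin{enumerate}
\item Let $X$ be indecomposable and tiled of weight $d$.
If $p=0$, or $d\leq1$, or $X$ is irreducible, then $X$ is admissible.
\item Let $\mu$ be separated, with core $\rho$ and weight $d$.
If $p=0$ or $S^\mu$ is irreducible, then $S^\mu$ is tiled.
If in addition $\mu$ differs from $\rho$ only on runner $r$, then $V_{S^\mu}$ is a direct sum of copies of $\Delta_r^{\boxtimes d}$, one for each way of reaching $\rho$ by removing rim $e$-hooks.
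\item The modules $\Delta_r$ are pairwise non-isomorphic, and $\End(\Delta_r)=\bbf$.
\end{enumerate}
\end{prop}

We now set up notation which is used here and in Section~\ref{sec:ss}.
Let $Y$ be an indecomposable level one module, let $X$ be admissible of weight $d$, and put $M=Y\circ X$.
Write $A_0=\{1,\dots,d\}$ and
\[
P=M^d_{A_0}=(Y\circ C)\otimes V_X.
\]
For $\eps\in\End(M)$, let $\eps_0\in\End(P)$ be the diagonal block of $G^d\eps$ at $P$.
It commutes with $Z^{\otimes d}$ and $\sym_d$.
By Theorem~\ref{core}, it therefore lies in a tensor product of two local algebras, so
\begin{equation}\label{local}
\eps_0\text{ is either nilpotent or invertible.}
\end{equation}

Suppose that $\eps$ is a non-zero idempotent.
As $\eps M$ is generated by $Y\circ C\circ Z^{\circ d}$, we have $G^d(\eps M)\neq0$.
Take $\ell\geq d$ maximal with $G^\ell(\eps M)\neq0$, and let $W$ be an indecomposable summand of this module, so that $GW=0$.
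Let $\Phi(N)=\Hom(W,N)/\rad(W,N)$, where $\rad(W,N)$ consists of the maps which are not split injections.
Then $\Phi$ is an additive functor, and $\dim\Phi(N)$ is the multiplicity of $W$ as a summand of $N$.
Put $U=\Phi(G^\ell M)$ and $U_A=\Phi(M_A^\ell)$.

\begin{lem}\label{blocks}
We have $U=\bigoplus_{|A|=d}U_A$, and $\eps$ acts on $U$ as a non-zero idempotent commuting with $\sym_\ell$.
Each of its diagonal blocks is conjugate to $\Phi G^{\ell-d}(\eps_0)$.
\end{lem}

\begin{proof}
If $|A|>d$, then $M_A^\ell=0$.
If $|A|<d$, then $G^{|A|}X$ is tiled of positive weight, so no non-zero quotient of $M_A^\ell$ is killed by $G$, and $U_A=0$.
The group $\sym_\ell$ permutes the remaining $U_A$ transitively.
Finally, $G^{\ell-d}P=M^\ell_{A_0}$, since $GC=0$.
\end{proof}

\begin{lem}\label{trace}
Suppose that $p=0$ and $M$ is decomposable.
Then $P$ is isomorphic to a summand of $\bigoplus_{A\neq A_0}M^d_A$, compatibly with the action of $Z^{\otimes d}$.
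\end{lem}

\begin{proof}
Let $\eps\neq0,1$ be an idempotent.
Its trace on $U$ is non-zero, and it equals $\binom\ell d$ times the trace of $\Phi G^{\ell-d}(\eps_0)$.
So $\eps_0$ is invertible, by \eqref{local}.
Applying this to $1-\eps$ shows that $1-\eps_0$ is invertible too.
Since $G^d\eps$ is idempotent, the automorphism $\eps_0-\eps_0^2$ of $P$ is the composite of the two off-diagonal blocks $P\to\bigoplus_{A\neq A_0}M^d_A\to P$.
\end{proof}

\begin{prop}\label{generated}
Suppose that $p=0$ and $M$ is decomposable.
Then $Y\circ C$ is generated by $C\circ C\circ Z^{\circ j}$ for some $j$.
\end{prop}

\begin{proof}
We use induction on the height of $\cont M$.
By Theorem~\ref{core}, $d\geq1$ and $Y\circ C$ is indecomposable.
By Lemma~\ref{trace}, $Y\circ C$ is a summand of $Y'\circ X'$, where $Y'$ is an indecomposable level one module and $X'$ is indecomposable and tiled of some weight $t\geq1$.
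Note that $X'$ is admissible, by Proposition~\ref{tiled}(i).

We claim that $Y'\circ C$ is generated by $C\circ C\circ Z^{\circ i}$ for some $i$.
If $Y'\circ X'$ is decomposable, this holds by induction.
Otherwise $Y\circ C\cong Y'\circ X'$.
As $\cont X'\neq\beta$, Lemma~\ref{ufd} gives $\cont Y'=\beta$, so $Y'\cong C$ and we may take $i=0$.

Now $Y'\circ X'$ is generated by $Y'\circ C\circ Z^{\circ t}$, and hence by $C\circ C\circ Z^{\circ(i+t)}$.
The same is true of its summand $Y\circ C$.
\end{proof}

For Specht modules, this conclusion is very restrictive.

\begin{lem}\label{shape}
Let $p$ be arbitrary, and suppose that $S^\la\circ C$ is generated by $C\circ C\circ Z^{\circ j}$.
Then $\la$ has core $\rho$ and weight $j$.
If $j\geq2$, then $\la$ is $\rho+(je)$ or $\rho\sqcup(1^{je})$.
\end{lem}

\begin{proof}
The first assertion follows by comparing contents.
By Lemma~\ref{positive}, $S^\la$ is positive.
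Let $j\geq2$, and let $Y_i=(\Res_\delta)^{j-i}S^\la$, regarded as a positive module of content $\beta+i\delta$.
By Lemma~\ref{positive} and Proposition~\ref{leibniz}(i), $Y_2\circ C=(\Res_\delta)^{j-2}(S^\la\circ C)$ is generated by $C\circ C\circ Z\circ Z$, and $Y_1=GY_2$.

Embed $Z$ in a direct sum of modules $\Delta_r$, and let $H$ be the submodule generated by the subspace $C\boxtimes Z$ in the corresponding direct sum of modules $S^{\rho(r)}$.
As $H$ is a quotient of $C\circ Z$, we have $\Res_\delta H=C\boxtimes Z$.
So \eqref{frob} gives a map $H\to Z\circ C$ which becomes an isomorphism under $\Res_\delta$.
Consider the composite
\[
Y_1\circ H\longrightarrow Y_1\circ Z\circ C\longrightarrow Y_2\circ C.
\]
By Lemma~\ref{positive}(ii), the cokernel of the first map is killed by $(\Res_\delta)^2$, and that of the second by $\Res_\delta$.
The image of the composite therefore contains $(\Res_\delta)^2(Y_2\circ C)$, which generates $Y_2\circ C$.
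So the composite is surjective.
Let $\nu\subseteq\la$ have core $\rho$ and weight $2$.
Then $S^\nu$ is a subquotient of $Y_2$.
It follows that $\nu$ is separated, and that
\begin{equation}\label{factors}
\text{each composition factor of $S^{(\nu,\rho)}$ occurs in some $S^{(\rho(a),\rho(b))}$.}
\end{equation}

For $r\prec s$, let $\tau$ be the core obtained from $\rho$ by moving the bead $t_r$ to $t_s+e$.
We claim that $(\tau,\rho)$ and $(\rho,\tau)$ are the only bipartitions of their content.
For a partition $\xi$ of weight $w(\xi)$ with $n_i$ nodes of residue $i$, put $x(\xi)=(n_i-n_{i+1})_i\in\bbz^e$.
This vector records the number of beads on each runner relative to $\varnothing$, and the usual formula for the weight reads $n_0=\frac12|x(\xi)|^2+w(\xi)$.
So the content of $(\xi,\eta)$ determines
\[
x(\xi)+x(\eta)\qquad\text{and}\qquad|x(\xi)-x(\eta)|^2+4w(\xi)+4w(\eta).
\]
For $(\tau,\rho)$ the second quantity is $2$.
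If $(\xi,\eta)$ has the same content, then $\xi$ and $\eta$ are therefore cores, and $x(\xi)-x(\eta)$ has just two non-zero entries, $1$ and $-1$.
Their positions are determined by $x(\xi)+x(\eta)$ modulo $2$, and the claim follows.

Neither $(\tau,\rho)$ nor $(\rho,\tau)$ contains any $(\rho(a),\rho(b))$.
By \ref{S4} and \eqref{factors}, every product of functors $f_i$ which lands in their block kills $S^{(\nu,\rho)}$.
Hence $\nu\not\subseteq\tau$, for all choices of $r\prec s$.
However, by Lemma~\ref{order}, in each of the following cases $\tau$ is obtained by moving a bead of $\nu$ forward.
\begin{itemize}
\item If $\nu$ arises by moving one bead on each of two runners $r\prec s$, move $t_r+e$ to $t_s$.
\item If $\nu$ arises by moving $t_r$ two steps, and there is a runner $s\succ r$, move $t_r+2e$ to $t_s+e$.
\item If $\nu$ arises by moving $t_s$ and $t_s-e$ one step each, and there is a runner $r\prec s$, move $t_r$ to $t_s-e$.
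\end{itemize}
So every $\nu$ is $\rho+(2e)$ or $\rho\sqcup(1^{2e})$.
The $e$-quotient of $\la$ therefore has only one non-empty component, which is a single row on the last runner or a single column on the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed modules are decomposable by Theorem~\ref{known}, Proposition~\ref{scopes} and \ref{S1}.

Conversely, suppose that $M=S^\la\circ S^\mu$ is decomposable.
By \ref{S1}, we may assume that $\mu$ is separated, with core $\rho$ and weight $d$.
Then $S^\mu$ is admissible by Proposition~\ref{tiled}.
By Proposition~\ref{generated}, Lemma~\ref{shape} and Corollary~\ref{corecor}, $\la$ has some weight $j\geq1$ and is of the form $\rho(s)$, $\rho+(je)$ or $\rho\sqcup(1^{je})$.
In particular, $\la$ is separated.
Applying the same argument to $(\mu',\la')$ shows that $\mu$ also has one of these forms.

Thus $\la$ differs from $\rho$ on a single runner $s$, and $\mu$ on a single runner $r$.
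Apply $G^j$ to the conclusion of Lemma~\ref{trace}, and regard both sides as $Z^{\otimes d}$-modules.
By Propositions~\ref{leibniz}(ii) and~\ref{tiled}(ii), $G^jP$ is a non-zero direct sum of copies of $\Delta_r^{\boxtimes d}$.
For $A\neq A_0$, the module $G^jM^d_A$ is a direct sum of outer tensor products of copies of $\Delta_r$ and $\Delta_s$, each having at least one factor $\Delta_s$.
The Krull--Schmidt theorem and Proposition~\ref{tiled}(iii) give $r=s$.
If this runner is the first or last, we are in case (i).
Otherwise $\la=\mu=\rho(r)$.
\end{proof}

\section{Semisimple Specht modules}\label{sec:ss}

We now allow $p$ to be arbitrary, and prove the following.

\begin{thm}\label{semisimple}
The Specht module $S^{(\la,\mu)}$ is semisimple and reducible if and only if $(\la,\mu)$ is $(\rho+(ke),\rho+(je))$ or $(\rho\sqcup(1^{ke}),\rho\sqcup(1^{je}))$ for some core $\rho$ and some $j,k\geq1$ satisfying \eqref{star}.
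In this case it has $\min\{j,k\}+1$ irreducible summands.
\end{thm}

The trace in Lemma~\ref{trace} may vanish when $p>0$.
When the cores differ, we can do without it.

\begin{prop}\label{different}
Let $Y$ be an indecomposable level one module with $\cont Y\notin\beta+\bbz\delta$, and let $X$ be admissible.
Then $M=Y\circ X$ is indecomposable.
\end{prop}

\begin{proof}
We use induction on the height of $\cont M$.
By Theorem~\ref{core}, we may assume that $X$ has weight $d\geq1$.
Let $\eps$ be a non-zero idempotent endomorphism of $M$, and use the notation of Lemma~\ref{blocks}.
Put
\[
K_0=\bigoplus_{|A|=d}M_A^{\ell-1},\qquad K_1=\bigoplus_{|A|=d-1}M_A^{\ell-1},
\]
so that $U=\Phi G(K_0\oplus K_1)$.

We claim that $K_0$ and $K_1$ have no common indecomposable summand.
If $\ell=1$, then $K_0=0$.
Otherwise, Theorem~\ref{core} shows that the indecomposable summands of $K_0$ have the form $Y''\circ C$.
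By induction and Proposition~\ref{tiled}(i), those of $K_1$ have the form $Y'\circ X'$, where $X'$ is tiled of weight $1$ and $\cont Y'\notin\beta+\bbz\delta$.
Neither $Y'$ nor $X'$ has content $\beta$, so the claim follows from Lemma~\ref{ufd}.

For $1\leq a\leq\ell$, let $\pi_a$ be the projection of $U$ onto $\bigoplus_{A\ni a}U_A$.
Let $\mathcal B\subseteq\End_\bbf(U)$ be the algebra generated by $\eps$ and the $\pi_a$.
It is contained in the image of $\End(K_0\oplus K_1)$, and $\pi_\ell$ is the image of the projection onto $K_1$.
By the claim, this projection is central modulo the radical of $\End(K_0\oplus K_1)$.
So the commutator $[\eps,\pi_\ell]$ generates a nilpotent ideal of $\mathcal B$.
Since $\sym_\ell$ commutes with $\eps$ and permutes the $\pi_a$ transitively, we have $[\eps,\pi_a]\in\rad\mathcal B$ for every $a$.

It follows that $\eps$ is congruent to its block diagonal part modulo $\rad\mathcal B$, so some diagonal block has $1$ as an eigenvalue.
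By Lemma~\ref{blocks} and \eqref{local}, $1-\eps_0$ is nilpotent.
If $1-\eps$ were non-zero, the same argument would show that $\eps_0$ is nilpotent, which is impossible.
Hence $\eps=1$.
\end{proof}

Combining this with Theorem~\ref{JM}, Proposition~\ref{tiled} and \ref{S1}, we obtain the following.

\begin{cor}\label{diffcor}
If $S^\la$ or $S^\mu$ is irreducible, and $\la$ and $\mu$ have different cores, then $S^{(\la,\mu)}$ is indecomposable.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{semisimple}]
By Proposition~\ref{scopes}, Theorem~\ref{known}(iii) and \ref{S1}, it suffices to show that if $M=S^\la\circ S^\mu$ is semisimple and reducible, then $(\la,\mu)$ has one of the two stated forms.

By Corollary~\ref{components}, $S^\la$ and $S^\mu$ are irreducible.
By Corollaries~\ref{diffcor} and~\ref{corecor}, $\la$ and $\mu$ have the same core $\rho$, and weights $j,d\geq1$.
Both modules are tiled, by Theorem~\ref{JM} and Proposition~\ref{tiled}(ii).

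Let $\ell<j+d$.
If $|A|<d$, then no non-zero summand of $M_A^\ell$ is killed by $G$, as in Lemma~\ref{blocks}.
The same holds if $|A|=d$, since by Theorem~\ref{core} the indecomposable summands are then of the form $Y'\circ C$, with $Y'$ tiled of positive weight.
Therefore $G^{j+d}N\neq0$ for every irreducible summand $N$ of $M$.
As $G^{j+d}N$ is a direct sum of copies of $C\circ C$, the module $N$ is a quotient of $C\circ C\circ Z^{\circ(j+d)}$.
So $M$ is generated by this module.

By Proposition~\ref{leibniz}, the summand $S^\la\circ C$ of $G^dM$ is generated by $C\circ C\circ Z^{\circ j}$.
Hence $\la$ is $\rho+(je)$ or $\rho\sqcup(1^{je})$, by Lemma~\ref{shape} if $j\geq2$, and by Theorem~\ref{JM} if $j=1$.
Conjugating gives the corresponding statement for $\mu$.

Finally, suppose that one component extends the first row of $\rho$ and the other extends the first column.
The two modules $\Delta_r$ involved are one-dimensional and non-isomorphic.
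So each non-zero $M_A^{j+d}$ is a single copy of $C\circ C$, and $Z^{\otimes(j+d)}$ acts on these copies by distinct characters.
An endomorphism of $M$ therefore acts on each copy by a scalar, and these scalars are equal because it commutes with $\sym_{j+d}$.
Since no irreducible summand of $M$ is killed by $G^{j+d}$, the module $M$ is indecomposable.
This is a contradiction.
\end{proof}

\section{Proof of Propositions~\ref{leibniz} and~\ref{tiled}}\label{sec:proofs}

We keep the notation of Section~\ref{sec:sep}.
Let $\mathcal P_d$ be the category of positive level one modules of content $\beta+d\delta$.
For $X\in\mathcal P_d$, we have $\Res_{d\delta}X=C\boxtimes\overline X$ for a positive $\R_{d\delta}$-module $\overline X$.
The exact functor $X\mapsto\overline X$ is a form of the core truncation studied for RoCK blocks in \cite{mnss}.
By \ref{S3}, it takes $S^\mu$ to $S^{\mu/\rho}$.

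\begin{lem}\label{truncation}
Every $X\in\mathcal P_d$ is a quotient of $C\circ\overline X$, and the functor $X\mapsto\overline X$ is fully faithful on $\mathcal P_d$.
If $X$ is irreducible, then so is $\overline X$.
\end{lem}

\begin{proof}
We first show by induction on $d$ that $\overline X\neq0$ if $X\neq0$.
Let $d>0$.
The complexified Grothendieck group of level one modules is the basic representation of $\widehat{\mathfrak{sl}}_e$, with the generators $e_i$ acting by restriction \cite{ariki,bk2}.
By \cite{fk}, the sum of its weight spaces of weights $\Lambda_0-\beta-m\delta$, for $m\geq0$, is an irreducible Fock module for the homogeneous Heisenberg subalgebra.
So the class of $X$ is not killed by all of the positive imaginary root spaces, and $\Res_{m\delta}X\neq0$ for some $m\geq1$.
As a module of content $\beta+(d-m)\delta$, this restriction lies in $\mathcal P_{d-m}$, so $\overline X\neq0$ by induction.

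By Lemma~\ref{positive}, $\Res_{d\delta}(C\circ I)=C\boxtimes I$ for every positive $\R_{d\delta}$-module $I$.
So the kernel and cokernel of $C\circ\overline X\to X$ are killed by $\Res_{d\delta}$.
By the first paragraph, the cokernel is zero, and the kernel has no non-zero map to any $X'\in\mathcal P_d$.
Hence
\[
\Hom(X,X')=\Hom(C\circ\overline X,X')=\Hom(\overline X,\overline{X'}).
\]
If $X$ is irreducible and $0\neq I\subseteq\overline X$, then $C\circ I\to X$ is surjective, so $I=\overline X$.
\end{proof}

The involution in the next lemma is of the kind which underlies imaginary Schur--Weyl duality \cite{km}.

\begin{lem}\label{regular}
The map $R_{Z,Z}$ is regular, and so is $R_{X,Z}$ for every tiled module $X$.
The endomorphism $\sigma=\rr_{Z,Z}$ of $Z\circ Z$ is an involution, and its copies on adjacent factors define an action of $\sym_\ell$ on $Z^{\circ\ell}$.
\end{lem}

\begin{proof}
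Suppose that $R_{\Delta_r,\Delta_s}$ has a pole of order $m>0$.
Its lowest coefficient gives a non-zero map $\Delta_r\boxtimes\Delta_s\to\Res_\delta(\Delta_s\circ\Delta_r)$.
By \ref{R1}, this map has degree $2m$ and has zero component in the top layer.
By Lemma~\ref{positive}(ii), the only other layer is $\Delta_s\boxtimes\Delta_r$.
Now \ref{S2} and Lemma~\ref{truncation} show that $r=s$ and that the map is a scalar, which contradicts $m>0$.
So every $R_{\Delta_r,\Delta_s}$ is regular, and hence so is $R_{Z,Z}$.

The module $\Res_\delta(Z\circ C)$ consists of its top layer alone, so $R_{C,Z}$ is regular.
By \ref{R2}, $R_{X,Z}$ is then regular for tiled $X$.
We have $\sigma^2=1$ by \ref{R3}.
Finally, if $R_{X,Z}$ is regular, then \ref{R2} applied to the map $\rr_{X,Z}$ gives
\begin{equation}\label{YB}
(\sigma\circ X)(Z\circ\rr_{X,Z})(\rr_{X,Z}\circ Z)=(Z\circ\rr_{X,Z})(\rr_{X,Z}\circ Z)(X\circ\sigma).
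\end{equation}
For $X=Z$ this is the braid relation.
\end{proof}

\subsection{Proof of Proposition~\ref{leibniz}}

Let $Y$ be any module, and let $X$ be any positive module for which $R_{X,Z}$ is regular.
Consider a non-zero Mackey layer of $\Res_\delta(Y\circ X)$ with $\gamma_1,\gamma_2\neq0$.
Then $\theta(\gamma_2)>0$, so $\theta(\gamma_1)<0$, and $\gamma_1$ is not a suffix of $Z$.
By \eqref{frob}, there is no non-zero map from $Z$ to this layer.
We therefore have an exact sequence
\[
0\longrightarrow Y\circ GX\longrightarrow G(Y\circ X)\longrightarrow GY\circ X,
\]
in which the first map is adjoint to the evaluation $Y\circ GX\circ Z\to Y\circ X$, and the second is induced by projection to the top layer.
By \ref{R1}, the map adjoint to
\[
GY\circ X\circ Z\xrightarrow{\ GY\circ\,\rr_{X,Z}\ }GY\circ Z\circ X\longrightarrow Y\circ X
\]
is a section of the second map.
It commutes with $Z$, because $\rr_{X,Z}$ is natural in its second argument.
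Thus
\begin{equation}\label{split}
G(Y\circ X)\cong(Y\circ GX)\oplus(GY\circ X).
\end{equation}

Let $K$ be $C$, $C\circ C$ or the module $\bbf$ of content $0$.
Taking $X=Z$ in \eqref{split}, and comparing with Lemma~\ref{positive}(ii), we see by induction on $d$ that
\begin{equation}\label{free}
G(K\circ Z^{\circ d})=\Res_\delta(K\circ Z^{\circ d})\text{ is a direct sum of copies of }K\circ Z^{\circ(d-1)},
\end{equation}
and is zero if $d=0$.
Part (i) follows, since $\Res_\delta$ is exact.
In particular, $G$ takes tiled modules to tiled modules, so \eqref{split} and Lemma~\ref{regular} give part (ii).

The functor $G^\ell$ is right adjoint to $-\circ Z^{\circ\ell}$, so $\sym_\ell$ acts on it by Lemma~\ref{regular}.
A simple transposition acts through a natural automorphism of two consecutive copies of $G$, so it suffices to check part (iii) for $\ell=2$.
The inclusion of $M^2_{\{1,2\}}$ is adjoint to the evaluation $Y\circ G^2X\circ Z\circ Z\to Y\circ X$, so $\sigma$ acts on this summand through $G^2X$.
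The summand $M^2_\varnothing$ is stable under $\sigma$ by \eqref{YB}.
The inclusions of $M^2_{\{1\}}$ and $M^2_{\{2\}}$ are adjoint to two maps
\[
GY\circ GX\circ Z\circ Z\longrightarrow GY\circ Z\circ GX\circ Z\longrightarrow Y\circ X.
\]
For $M^2_{\{1\}}$, the first arrow is given by $\rr_{GX,Z}\circ Z$.
For $M^2_{\{2\}}$, by \ref{R2}, it is given by $\rr_{GX\circ Z,Z}=(\rr_{GX,Z}\circ Z)(GX\circ\sigma)$.
So $\sigma$ interchanges these two summands.
\qed

\subsection{Proof of Proposition~\ref{tiled}}

Part (iii) follows from \ref{S2} and Lemma~\ref{truncation}.

The positive $\R_{d\delta}$-modules are the semicuspidal modules for the convex order defined by the ratio of $\theta$ to the height.
By McNamara's classification of the irreducible semicuspidal modules \cite[\S19]{mcnamara},
\begin{equation}\label{mcn}
\text{if $p=0$, then }\Res_{\delta,\dots,\delta}I\neq0\text{ for every non-zero positive $\R_{d\delta}$-module $I$.}
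\end{equation}

\medskip\noindent\emph{Part (i).}
Let $\mathcal C$ be the abelian category of positive $\R_{d\delta}$-modules $I$ such that $\R_\delta^{\otimes d}$ acts on $\Res_{\delta,\dots,\delta}I$ through $Z^{\otimes d}$.
By \eqref{free}, it contains $Z^{\circ d}$, and hence $\overline X$.
On $\mathcal C$ we have $\Hom(Z^{\circ d},-)=\Res_{\delta,\dots,\delta}$, so $Z^{\circ d}$ is projective in $\mathcal C$.
The inclusions in \eqref{split} are built from evaluations and copies of $\sigma$ when all factors are $Z$.
So $E=\End(Z^{\circ d})=G^d(Z^{\circ d})$ is generated by $\sym_d$ and the endomorphisms of the factors $Z$.
We must therefore show that the $E$-module $V_X=\Hom(Z^{\circ d},\overline X)$ has a local endomorphism algebra.

If $p=0$ or $d\leq1$, then $Z^{\circ d}$ is a projective generator of $\mathcal C$, by \eqref{mcn} in the first case.
So $\End_E(V_X)\cong\End(\overline X)\cong\End(X)$, which is local.
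If $X$ is irreducible, then so is $\overline X$, and hence so is the non-zero $E$-module $V_X$.

\medskip\noindent\emph{Part (ii).}
First suppose that $\mu$ differs from $\rho$ only on runner $r$.
We claim that, for any $p$, the module $L=\Res_{\delta,\dots,\delta}S^{\mu/\rho}$ is a direct sum of copies of $\Delta_r^{\boxtimes d}$.

By \ref{S3}, $L$ has a layer for each chain $\rho=\nu_0\subset\dots\subset\nu_d=\mu$ whose steps have content $\delta$.
By the proof of Lemma~\ref{positive}, each step moves a bead one place along runner $r$.
Between the two positions of this bead, the runners $s\succ r$ carry beads and the runners $s\prec r$ carry gaps, by Lemma~\ref{order}.
So each step adds a rim hook with the same shape and residues as $\rho(r)/\rho$, and every layer is $\Delta_r^{\boxtimes d}$.

Any two chains are connected by interchanges of consecutive steps whose rim hooks lie in disjoint rows.
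By \cite[Corollary 3.13]{bkw}, such an interchange alters the degree of a tableau by $\pm(\delta,\delta)=0$.
Thus each word space of $L$ lies in a single degree, and every $y_a$ kills $L$.

Now $\Delta_r$ is presented by one generator of a fixed word, which is killed by the $y_a$, by certain $\psi_a$, and by the Garnir elements.
These $\psi_a$ and Garnir elements take that word to residue sequences of non-standard tableaux.
Such sequences are not words of $\Delta_r$, because its residues are distinct.
So every vector of $L$ whose word is that of the generator of $\Delta_r^{\boxtimes d}$ satisfies the defining relations of $\Delta_r^{\boxtimes d}$.
A basis of this word space gives a map to $L$ from a direct sum of copies of $\Delta_r^{\boxtimes d}$, one for each layer.
This map is surjective, and so it is an isomorphism by dimension.
The claim follows.

For general $\mu$, let $g_r$ and $b_r$ be the first gap and last bead on runner $r$.
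The moves on runner $r$ account for a skew diagram $\zeta_r\subseteq\mu/\rho$, of content $d_r\delta$ say, lying on the diagonals $x$ with $g_r<x\leq b_r$.
Since $b_r<g_s$ for $r\prec s$, the non-empty $\zeta_r$ are separated by empty diagonals, and so they share no rows or columns.
Each defining relation of $S^{\mu/\rho}$ therefore involves only one $\zeta_r$, and $S^{\mu/\rho}$ is the convolution product of the modules $S^{\zeta_r}$.

The claim applies to each $S^{\zeta_r}$.
Moreover, the non-zero subspace $\Res_{\delta,\dots,\delta}S^{\zeta_r}$ generates $S^{\zeta_r}$.
If $p=0$, this follows from \eqref{mcn}.
If $S^\mu$ is irreducible, it follows because $S^{\mu/\rho}$, and hence each $S^{\zeta_r}$, is irreducible by Lemma~\ref{truncation}.
So $S^{\zeta_r}$ is generated by $Z^{\circ d_r}$, and $S^{\mu/\rho}$ is generated by $Z^{\circ d}$.
By Lemma~\ref{truncation}, $S^\mu$ is tiled.
In the case of a single runner we have $V_{S^\mu}=L$, which completes the proof.
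\qed

\end{document}
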